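\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pb}{\overline\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\val}{val}

\title{A Short Proof of the Multiple-Cover Formula\\ for $K(n)$-Local Gromov--Witten Invariants}
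\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan recently computed the genus-zero Gromov--Witten invariants of local $\P^1$ in Morava $K$-theory at odd primes. We give a short proof of this result and of the residue formula behind it. An equivariant nowhere-zero section over $\Mb_{0,h}$ shows that every torus-fixed component other than the cyclic cover contributes a constant multiple of $u^{-2}$, where $u$ is the equivariant parameter. None of these contributions then has to be evaluated. The proof treats all degrees at once, works directly modulo $p$, and uses neither character theory nor a Riemann--Roch theorem.
\end{abstract}

\section{Introduction}

Closed orbifolds satisfy Poincar\'e duality in Morava $K$-theory, by a theorem of Cheng \cite{Che13}. Abouzaid, McLean and Smith \cite{AMS21,AMS24} used this duality to define Gromov--Witten invariants in complex-oriented $K(n)$-local cohomology theories; see \cite{BHL26} for an algebraic framework. The basic example is
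\[
X_\loc=\Tot(N\to\P^1),\qquad N=\O(-1)\oplus\O(-1).
\]
Its rational genus-zero invariant in degree $d$ is the Aspinwall--Morrison number $1/d^3$ \cite{AM93}. Faber and Pandharipande \cite{FP00} obtain this number from a torus action for which only one fixed component contributes.

In Morava $K$-theory further components survive. The problem was discussed by Large in talks in 2022 and 2023, as reported in \cite{Yan26}, and was solved by Yan \cite{Yan26}. Yan evaluates every surviving component in a torsion-free theory and then reduces modulo $p$. This takes an equivariant orbifold Riemann--Roch theorem for Hopkins--Kuhn--Ravenel (HKR) characters \cite{HKR00}, a classification of sectors and of their fixed curves, and a summation over decorated flags of subgroups. The purpose of this paper is to show that all of these steps can be avoided.

\subsection{Main results}

Let $p$ be odd and $n\ge1$. Throughout, $E$ is a homotopy commutative, complex-oriented, $K(n)$-local ring spectrum. We assume that $E^*$ is a complete Noetherian graded local ring with maximal ideal $\m\ni p$, and that the formal group law has height $n$ modulo $\m$. This covers both $K(n)$ and the HKR theories of \cite{Yan26}. Put
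\[
M_d=\Mb_{0,0}(\P^1,d),\qquad \Ob_d|_{(C,f)}=H^1(C,f^*N),\qquad I_d^E=\int_{M_d}e(\Ob_d)\in E^0 .
\]
This is the Abouzaid--McLean--Smith invariant of $X_\loc$ (Proposition~\ref{prop:chart}).

\begin{theorem}[{\cite[Theorem 1.1]{Yan26}}]\label{thm:main}
Give $K(n)$ its standard $p$-typical orientation. For every $d\ge1$, the following holds in $\F_p$:
\[
I_d^{K(n)}=\begin{cases}
d^{-3}&\text{if }p\nmid d,\\
-m^{-3}&\text{if }(p,n)=(3,1)\text{ and }d=3m\text{ with }3\nmid m,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\noindent\textbf{The residue formula.}
Let $\TT=S^1$ rotate $\P^1$, let $\chi$ be its character on $T_0\P^1$, and put $u=e(\chi)$. Linearize $N$ as the sum of the ideal sheaves of $0$ and $\infty$, so that
\begin{equation}\label{eq:weights}
N_0=\chi^{-1}\oplus1,\qquad N_\infty=1\oplus\chi .
\end{equation}
This gives an equivariant invariant $I_{d,\eq}^E(u)\in E^*[[u]]$ with constant term $I_d^E$. By Mishchenko's theorem \cite{Qui69}, the invariant differential of the formal group is $\omega=g(x)\,dx$ with $g(x)=\sum_{r\ge0}[\P^r]x^r$. Set
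\[
\tau_{d,u}(\varphi)=\Res\frac{\varphi(x)\,\omega}{[d]x-_Eu}.
\]
To interpret such residues, note that $[d]x$ is a unit in $(E^*/\m^j)((x))$ for each $j$. We expand in powers of $u$, take the coefficient of $dx/x$, and let $j\to\infty$.

\begin{theorem}\label{thm:residue}
If $[-1]x=-x$, then for every $d\ge1$ we have $u^2I^E_{d,\eq}=\tau_{d,u}(x^2)-\tau_{d,0}(x^2)$, and
\begin{equation}\label{eq:residue}
I_d^E=[u^2]\,\tau_{d,u}(x^2)=\Res\left(\frac1{([d]x)^3}-\frac{[\P^2]}{[d]x}\right)x^2\omega .
\end{equation}
\end{theorem}

Yan proves the formulas in terms of $\tau$ for $d$ a power of $p$ and $E^*$ without $p$-torsion \cite[\S3.2]{Yan26}. We need neither hypothesis, so we can read off Theorem~\ref{thm:main} from \eqref{eq:residue} with $E=K(n)$.

\medskip
\noindent\textbf{Arbitrary orientations.}
The next result is not needed for Theorem~\ref{thm:main}. We include it because the same method proves it. For $E^*$ without $p$-torsion it is due to Yan \cite[\S3.1]{Yan26}.

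\begin{theorem}\label{thm:coprime}
Put $\Phi_d(u)=u\cdot[-1]u\cdot I^E_{d,\eq}(u)$. For any orientation and any $m$ prime to $p$, we have $\Phi_d(u)=m\,\Phi_{md}([m]u)$. In particular $I^E_{md}=m^{-3}I^E_d$.
\end{theorem}

Yan also applies Theorem~\ref{thm:main} to closed Calabi--Yau threefolds, by the cluster method of Ionel and Parker \cite{IP18}. That application \cite[\S4]{Yan26} does not depend on how the local invariants are computed, and we do not reprove it.

\subsection{Ingredients and proof strategy}

\noindent\textbf{Main ingredients.}
Besides torus localization and an integral over $B\mu_d$, we use two standard facts about Borel $E$-cohomology.
\begin{enumerate}
\item[(V)] If finitely many classes $a_j$ vanish on open sets $U_j$, then $\prod a_j$ vanishes on $\bigcup U_j$.
\item[(T)] Pullback along a finite covering $\rho$ of degree prime to $p$ is injective, since $\rho_!\rho^*$ is multiplication by the unit $\rho_!(1)$.
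\end{enumerate}

\noindent\textbf{Proof strategy.}
As in \cite[\S2.2]{Yan26}, localization leaves only the cyclic cover $z\mapsto z^d$ and certain combs. The integrand on a comb is divisible by $e(V)$, where $V$ is the reduced permutation representation on its tails.

The new step is Section~\ref{sec:section}. We construct a section of $V$ that vanishes only where all tangent lines of the central curve at its marked points have been trivialized. By (V), the whole integrand then collapses to $e(V)/u^2$. So the combs contribute a constant multiple of $u^{-2}$, which does not affect $I_d^E$. The use of $e(V)$ to discard terms away from a diagonal is familiar from the theory of power operations; see \cite{Qui71}.

\subsection{Outline}

Part~\ref{part:comp} proves the three theorems. Part~\ref{part:found} proves the properties of integration that are used, and compares $I_d^E$ with the definition by global Kuranishi charts. No result of \cite{Yan26} is assumed.

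\part{Computations}\label{part:comp}

\section{Fixed loci and Euler classes}

Each $[k]u$ with $k\ge1$ is a non-zero-divisor in $E^*[[u]]$, being a unit in every $(E^*/\m^j)((u))$. Denominators below are understood after inverting these elements. The following proposition is proved in Section~\ref{sec:integrals}.

\begin{proposition}\label{prop:formal}
Let $X$ be a closed complex quotient orbifold with a $\TT$-action. The equivariant integral $\int_X^\eq\colon E^*_\TT(X)\to E^*[[u]]$ has the following properties.
\begin{enumerate}[(1)]
\item It is $E^*[[u]]$-linear, specializes to $\int_X$ at $u=0$, and satisfies $\int^\eq_Y\rho_!a=\int_X^\eq a$ for representable equivariant maps $\rho\colon X\to Y$. For a trivial action it sends $E^*(X)$ into $E^*$.
\item Precomposing the action with $t\mapsto t^k$ replaces $u$ by $[k]u$ in the integral.
\item The normal bundle $\nu_F$ of each fixed component $F$ has invertible Euler class, and $\int_X^\eq a=\sum_F\int_F^\eq a|_F/e(\nu_F)$.
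\item Let $X=B\mu_d$ be the $\TT$-orbifold of $d$-th roots $L$ of $\chi$, and let $x=e(L)$. Then
\[
\int_X^\eq\varphi(x)=\frac1{g(u)}\sum_{r\ge0}u^r\Res\frac{\varphi(x)\,\omega}{([d]x)^{r+1}}=\tau_{d,u}(\varphi).
\]
\end{enumerate}
\end{proposition}

\subsection{The surviving components}

Recall the fixed loci of the smooth orbifold $M_d$ \cite{Kon95,GP99}. Their components are indexed by trees $\Gamma$ whose vertices lie alternately over $0$ and $\infty$ and whose edges have positive degrees $d_i$ with sum $d$. An edge stands for a sphere $C_i$ mapped by $z\mapsto z^{d_i}$. A vertex of valence at least three stands for a contracted stable curve. The component is
\[
F=\Bigl[\ \prod_{\val(v)\ge3}\Mb_{0,\val(v)}\ \Big/\ \Bigl(\prod_i\mu_{d_i}\Bigr)\rtimes\Aut\Gamma\ \Bigr].
\]
Let $P$ be a Sylow $p$-subgroup of $\Aut\Gamma$. Replacing $\Aut\Gamma$ by $P$ gives an equivariant covering $\widetilde F\to F$ to which (T) applies. Let $V$ be the space of complex functions on the edges of $\Gamma$ modulo constants, regarded as an equivariant bundle on $F$.

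\begin{lemma}\label{lem:stars}
We have $e(\Ob_d)|_F=0$ unless $\Gamma$ is a star with $h$ edges of equal degree $l=d/h$, where $h$ is a power of $p$.
\end{lemma}

\begin{proof}
Let $V_v$ be the space of functions on the edges at $v$ modulo constants. Since $H^0(C_i,f^*N)=0$, the normalization sequence gives
\begin{equation}\label{eq:normalization}
0\to\bigoplus_vV_v\otimes N_{f(v)}\to\Ob_d\to\bigoplus_iH^1(C_i,f^*N)\to0 .
\end{equation}
Each $N_{f(v)}$ contains a trivial line by \eqref{eq:weights}. The restriction map $V\to\bigoplus_vV_v$ is injective because $\Gamma$ is connected. Thus $V$ is a subbundle of $\Ob_d|_F$.

If $P$ is not transitive on the edges, the indicator function of an orbit is a nowhere-zero section of $V$ over $\widetilde F$, and $e(\Ob_d)|_F=0$ by (T). If $P$ is transitive, the number of edges is a power of $p$ and their degrees agree. Moreover every edge ends in a leaf, because one does. So $\Gamma$ is a star.
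\end{proof}

\subsection{Their integrands}

For a surviving component put
\[
c_F=u\cdot[-1]u\cdot\frac{e(\Ob_d)|_F}{e(\nu_F)},\qquad\text{so that}\qquad \Phi_d=\sum_F\int_F^\eq c_F .
\]
If $h=1$, then $F=B\mu_d$ is the \emph{cyclic cover}. The tangent line $L$ of the domain over $0$ is the universal $d$-th root of $\chi$, and we put $x=e(L)$.

Otherwise $h\ge3$ and we call $F$ a \emph{comb}. At the node joining the tail $C_i$ to the central curve, let $L_i$ be the tangent line of the tail and $T_i$ that of the central curve. Define equivariant bundles on $F$ by
\[
\Lambda_j=\bigoplus_{i=1}^hL_i^{\otimes j},\qquad R=\bigoplus_{i=1}^hL_i\otimes T_i .
\]
The bundle $R$ of node smoothings is a summand of $\nu_F$, so $e(R)$ is invertible.

\begin{lemma}\label{lem:integrand}
On the cyclic cover, $c_F=x\cdot[-1]x$. On a comb, $c_F=e(V)\,e(\Lambda_{-1})/e(R)$.
\end{lemma}

\begin{proof}
This is the usual weight computation; compare \cite{GP99} and \cite[\S2.2]{Yan26}. Let $C$ be a sphere mapped by $z\mapsto z^l$, with tangent line $L$ over $0$. The monomial bases give, in equivariant $K$-theory,
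\[
H^1(C,f^*N)=\sum_{0<|j|<l}L^j,\qquad H^0(C,f^*T\P^1)=\sum_{|j|\le l}L^j,\qquad H^0(C,TC)=L+1+L^{-1}.
\]
On the cyclic cover, $\nu_F$ is the second of these minus the third. Hence $\Ob_d-\nu_F+\chi+\chi^{-1}=L+L^{-1}$.

For a comb, we may assume by symmetry that the central curve lies over $0$. Then
\[
\Ob_d=V+V\chi^{-1}+\sum_{0<|j|<l}\Lambda_j,\qquad
\nu_F=\chi+R+\sum_{-l\le j<l}\Lambda_j-(\Lambda_0+\Lambda_{-1}).
\]
The first formula is \eqref{eq:normalization}. In the second, $\chi$ moves the image of the central curve and $R$ smooths the attaching nodes. The remaining terms are the sections of $f^*T\P^1$ on the tails that vanish at the nodes, modulo the vector fields that vanish there. Since $L_i^l=\chi$, we have $\Lambda_{-l}=(1+V)\chi^{-1}$. Therefore
\[
\Ob_d-\nu_F+\chi+\chi^{-1}=V+\Lambda_{-1}-R .
\]
In both cases, move the negative terms across and take top Chern classes.
\end{proof}

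\subsection{Removing the tangent lines}\label{sec:section}

The bundle $\Theta=\bigoplus_iT_i$ on $\Mb_{0,h}$ has rank $h$, while the base has dimension $h-3$. The rank still exceeds the dimension after taking fixed points of a group of odd order, and this gives the following lemma.

\begin{lemma}\label{lem:section}
Let $h\ge3$, and let $P$ be a group of odd order permuting the marked points. Then $\Theta$ has a continuous $P$-equivariant section with no zeros.
\end{lemma}

\begin{proof}
Let $H\subset P$ be the stabilizer of a point $[C]\in\Mb_{0,h}$, so that $H$ acts on $C$. We claim that
\begin{equation}\label{eq:dimension}
\dim\,(T_{[C]}\Mb_{0,h})^H<\dim\Theta_{[C]}^H .
\end{equation}
The group $H$ preserves the center of the dual tree of $C$. Having odd order, it therefore preserves a component $D_0$. Every other component $D$ has one node leading towards $D_0$. Let $\alpha_D$ be the tangent line of $D$ at this node and $\beta_D$ that of the other branch. These are characters of the stabilizer $H_D$, and $H^0(D,TD)=\alpha_D+1+\alpha_D^{-1}$.

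Deformations of $C$ move the special points of its normalization and smooth its nodes, modulo vector fields on the components. The node leading from $D$ accounts for $\alpha_D+\beta_D+\alpha_D\beta_D$. Summing over representatives of the $H$-orbits of components $D\ne D_0$, we get
\[
T_{[C]}\Mb_{0,h}=\Theta_{[C]}-H^0(D_0,TD_0)+\sum_{D}\Ind_{H_D}^H\bigl(\beta_D+\alpha_D\beta_D-1-\alpha_D^{-1}\bigr).
\]
The trivial character has multiplicity at most zero in each bracket: if $\beta_D$ and $\alpha_D\beta_D$ are both trivial, then so is $\alpha_D^{-1}$. Finite subgroups of $\mathrm{PGL}_2(\C)$ of odd order are cyclic groups of rotations, so $H$ fixes a nonzero vector field on $D_0$. This proves \eqref{eq:dimension}.

Now choose a $P$-CW structure on $\Mb_{0,h}$ \cite{Ill78} and build the section cell by cell. Consider a cell $P/H\times B^k$, and let $r$ be the complex rank of $\Theta^H$ over the ball $B^k$. By \eqref{eq:dimension} we have $k\le2r-2$. The sphere $S^{2r-1}$ is $(2r-2)$-connected, so a nowhere-zero section of $\Theta^H$ on $\partial B^k$ extends over $B^k$. Translating by $P$ extends the section over the cell.
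\end{proof}

\begin{proposition}\label{prop:untwist}
On a surviving comb, $e(V)\,e(R)=e(V)\,e(\Lambda_1)$. If $[-1]x=-x$, then $c_F=-e(V)$.
\end{proposition}

\begin{proof}
By (T) we may work on $\widetilde F$. Pull back a section $\sigma=(\sigma_1,\dots,\sigma_h)$ given by Lemma~\ref{lem:section}, together with a $P$-invariant system of Hermitian metrics on the $T_i$. Since $\sigma$ has no zeros, the invariant open sets
\[
U_1=\{\text{all }\sigma_i\text{ are nonzero}\},\qquad U_2=\{\text{the }|\sigma_i|\text{ are not all equal}\}
\]
cover $\widetilde F$. On $U_1$, multiplication by the $\sigma_i$ is an equivariant isomorphism $\Lambda_1\cong R$. So $e(R)-e(\Lambda_1)$ vanishes there. On $U_2$, the function $i\mapsto|\sigma_i|$ is an equivariant nowhere-zero section of $V$. So $e(V)$ vanishes there. The first assertion follows from (V).

If $[-1]x=-x$, the splitting principle gives $e(\Lambda_{-1})=(-1)^he(\Lambda_1)=-e(\Lambda_1)$. Now apply Lemma~\ref{lem:integrand}.
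\end{proof}

\section{Computation}

\subsection{The residue formula}

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
Proposition~\ref{prop:formal}(3) and (4), Lemma~\ref{lem:integrand} and Proposition~\ref{prop:untwist} give
\begin{equation}\label{eq:sum}
u^2I^E_{d,\eq}=\tau_{d,u}(x^2)+\sum_{\text{surviving combs }F}\ \int_F^\eq e(V).
\end{equation}
Consider a comb with tails of degree $l$, and precompose the action with $t\mapsto t^l$. The new action on $\P^1$ lifts canonically to the domains: rotate every tail by $t$ and fix the central curve. This lift trivializes the action on $F$ and on $V$. By Proposition~\ref{prop:formal}(1) and (2), the series $\int_F^\eq e(V)$ becomes constant when $[l]u$ is substituted for $u$. As $[l]u$ is a non-zero-divisor without constant term, the series was already constant.

So the sum in \eqref{eq:sum} is independent of $u$. Setting $u=0$ shows that it equals $-\tau_{d,0}(x^2)$. Comparing coefficients of $u^2$ gives $I_d^E=[u^2]\tau_{d,u}(x^2)$. Finally, $g$ is even because $[-1]x=-x$. Thus $g(u)^{-1}=1-[\P^2]u^2+\cdots$, and the last equality in \eqref{eq:residue} follows from Proposition~\ref{prop:formal}(4).
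\end{proof}

\subsection{The case of Morava \texorpdfstring{$K$}{K}-theory}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formal group law of $K(n)$ satisfies $[p]x=v_nx^{p^n}$. It is induced from that of $BP$, whose logarithm involves only the powers $x^{p^j}$. Hence $[-1]x=-x$, and $x^2\omega$ is a sum of multiples of $x^{p^j+2}\,dx/x$ for $j\ge0$.

If $p\nmid d$, then $[d]x=d\cdot x+\cdots$, and \eqref{eq:residue} equals $d^{-3}$.

Let $d=mp^a$ with $p\nmid m$ and $a\ge1$, and put $Q=p^{na}$. Then $[d]x$ is a series in $x^Q$. So the $j$-th term of $x^2\omega$ contributes to \eqref{eq:residue} only if $Q$ divides $p^j+2$. This forces $j=0$ and $Q=3$, that is, $(p,n,a)=(3,1,1)$.

In that case $([d]x)^{-3}$ is a series in $x^9$ and contributes nothing, while $[d]x=mv_1x^3+\cdots$. Therefore $I_d^{K(1)}=-[\P^2]/(mv_1)$. In $BP$ we have $\log x=x+[\P^2]x^3/3+\cdots$, and $\log([3]x)=3\log x$ gives $[3]x=3x-8[\P^2]x^3+\cdots$. So $[\P^2]=v_1$ in $K(1)^*$, and $I_d^{K(1)}=-m^{-1}=-m^{-3}$ in $\F_3$.
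\end{proof}

\subsection{The prime-to-\texorpdfstring{$p$}{p} factor for arbitrary orientations}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
Precompose the action on $M_{md}$ with $t\mapsto t^m$. Sending $f$ to $f^m$ then gives an equivariant covering $\rho\colon F\to F'$ from the star with $h$ edges of degree $l$ to the star with $h$ edges of degree $ml$. Since $p\nmid m$, this matches the surviving components in degrees $d$ and $md$. By Lemma~\ref{lem:integrand}, $\rho^*c_{F'}=c_F$, and $c_{F'}$ is a multiple of $e(V)$. (For $h=1$ we have $e(V)=1$.)

The other lifts of $f^m$ are obtained by multiplying $f$ by an $m$-th root of unity on each edge. So $\rho$ has degree $m^h$, and its pullback to $F$ is the bundle of functions from the edges to $\mu_m$. The constant functions form $m$ copies of $F$. On the rest of this bundle, the function itself is a nowhere-zero section of $V$. Hence $e(V)\rho_!(1)=m\,e(V)$ after pullback to $F$, and by (T) also on $F'$. It follows that
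\[
\int_F^\eq c_F=\int_{F'}^\eq c_{F'}\,\rho_!(1)=m\int_{F'}^\eq c_{F'}.
\]
Summing and using Proposition~\ref{prop:formal}(2) gives $\Phi_d(u)=m\,\Phi_{md}([m]u)$. The coefficients of $u^2$ give $I^E_d=m^3I^E_{md}$.
\end{proof}

\part{Foundations}\label{part:found}

\section{Integration over orbifolds}\label{sec:integrals}

Our orbifolds are stably complex quotients $X=[Z/G]$ of a closed manifold by a compact Lie group acting with finite stabilizers. A representable map $\rho$ has a Pontryagin--Thom pushforward $\rho_!$ \cite{EG11}, with the usual projection formula and transverse base change.

We use Cheng's theorem \cite[Corollary 1.4]{Che13}, extended to $K(n)$-local theories in \cite[Theorem 5.16]{AMS21}: \emph{slant product with the diagonal class $\delta_X=\Delta_!(1)$ is an isomorphism $\lambda_X$ from the $K(n)$-localized $E$-homology of $X$ to $E^*(X)$.} By definition, $\int_X$ is $\lambda_X^{-1}$ followed by the map to the homology of a point. For representable $\rho\colon X\to Y$, both $(\rho\times1)^*\delta_Y$ and $(1\times\rho)_!\delta_X$ are the class of the graph. Hence $\lambda_Y\rho_*=\rho_!\lambda_X$, as in \cite[\S5.3]{Yan26}, and so
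\begin{equation}\label{eq:gysin}
\int_Y\rho_!a=\int_Xa .
\end{equation}
Apart from linearity, this is the only property of the integral that we need.

A $\TT$-action on $X$ is given by an extension $1\to G\to\widetilde G\to\TT\to1$ acting on $Z$. For $M_d$, take for $Z$ the unitary frames of $H^0(C,(\omega_C\otimes f^*\O(3))^k)$ with $k$ large. Let $X_r\to\P^r$ be the associated bundle with fiber $X$, normalized so that $\chi$ becomes $\O(1)$. We define
\[
\int_X^\eq a=\frac1{g(u)}\sum_{r\ge0}u^r\int_{X_r}a .
\]
Since $\int_{\P^r}b=[u^r](gb)$, this is the unique series $b$ with $\int_{\P^r}b=\int_{X_r}a$ for all $r$. It therefore agrees with the limit of the pushforwards along $X_r\to\P^r$, which is the definition in \cite{Yan26}.

Part (3) of Proposition~\ref{prop:formal} is the Atiyah--Bott formula \cite{AB84}; for these coefficients see \cite{BP24,Yan26}. Part (4) goes back to Strickland \cite[Proposition 9.2]{Str00} for $u=0$, and to Yan in the equivariant case. We prove both directly.

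\begin{proof}[Proof of Proposition~\ref{prop:formal}]
(1) The suborbifold $X_{r-1}\subset X_r$ is cut out transversely by a section of $\O(1)$. So $\int_{X_r}ua=\int_{X_{r-1}}a$ by \eqref{eq:gysin}, and linearity follows. The next two assertions follow from $X_0=X$ and from \eqref{eq:gysin}. For a trivial action, \eqref{eq:gysin} applied to $X_r=X\times\P^r\to X$ gives $\int_{X_r}a=[\P^r]\int_Xa$ for $a\in E^*(X)$.

(2) Let $\psi\colon\P^r\to\P^r$ raise each coordinate to the $k$-th power. The new action replaces $X_r$ by $\psi^*X_r$. With $b=\int_X^\eq a$, base change and linearity give
\[
\int_{\psi^*X_r}\psi^*a=\int_{X_r}a\,\psi_!(1)=\int_{\P^r}b\,\psi_!(1)=\int_{\P^r}b([k]u).
\]

(3) Let $i$ be the inclusion of the whole fixed locus $X^\TT$, with normal bundle $\nu$. Off this locus, each stabilizer in $\widetilde G$ has finite image in $\TT$. So each orbit there has a neighborhood on which some $\chi^k$ is trivial. By compactness and (V), a product $s$ of classes $[k]u$ vanishes outside a tubular neighborhood of $X^\TT$. Thus $s=i_!b$ for some $b$, by the Thom isomorphism. Then $s=b\,e(\nu)$ on $X^\TT$, and $s\int_X^\eq a=\int_{X^\TT}^\eq b\,i^*a$ by (1). Divide by $s$.

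(4) Here $X_r$ is the weighted projective orbifold $\P(d,\dots,d)$ of dimension $r$, and $L=\O(1)$. Put $A=([d]x)^{r+1}$. Given $j$, choose $k\ge1$ and $q\in E^*[[x]]$ with $x^k\equiv qA$ modulo $\m^j$. Form $Y=\P(d,\dots,d,1,\dots,1)$ by adding $k$ coordinates of weight one. In $Y$, the suborbifolds $X_r$ and $\P^{k-1}$ are cut out transversely by sections of $\O(1)^{\oplus k}$ and $\O(d)^{\oplus(r+1)}$ respectively. By \eqref{eq:gysin}, modulo $\m^j$,
\[
\int_{X_r}\varphi=\int_Y\varphi\,x^k\equiv\int_Y\varphi\,qA=\int_{\P^{k-1}}\varphi\,q=\Res\frac{\varphi\,q\,\omega}{x^k}\equiv\Res\frac{\varphi\,\omega}{A}.
\]
Letting $j\to\infty$ proves the first equality.

For the second, write $y-_Eu=(y-u)\,U(y,u)$. Invariance of $\omega$ gives $U(u,u)=g(u)$. Hence
\[
\frac1{y-_Eu}-\frac1{g(u)(y-u)}\in E^*[[y,u]].
\]
Put $y=[d]x$, multiply by $\varphi\,\omega$, and take residues.
\end{proof}

\section{Comparison with the global Kuranishi chart}

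This section only reconciles two definitions of the invariant. The argument follows \cite[\S2.1 and Appendix A]{Yan26}.

We recall the chart of \cite[\S4]{AMS24}. Its thickening $\mathcal T$ consists of tuples $(\phi,v,\mathbf b,\eta)$, where:
\begin{itemize}
\item $\phi$ lies in a complex manifold $\mathcal F$ of maps $C\to\P^D$ from nodal curves;
\item $v\colon C\to X_\loc$ is a map, and $\mathbf b$ is a basis of $H^0(C,(\omega_C\otimes v^*\mathcal L)^k)$ for an auxiliary line bundle $\mathcal L$;
\item $\eta$ lies in a finite-dimensional representation $W$ of $G=U(D+1)$, and $\pb v+\lambda(\eta)=0$.
\end{itemize}
The perturbations $\lambda(\eta)$ are supported away from the nodes and span the cokernels of the linearized operators. The section of the chart is $(\eta,s_0)$, where $s_0$ compares $\phi$ with the map defined by $\mathbf b$, and the Gram matrix of $\mathbf b$ with the identity.

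By the gluing theorem \cite[Theorem 6.1 and Corollary 6.29]{AMS21}, \cite[Appendix A]{AMS24}, the map $\mathcal T\to\mathcal F$ is a fiberwise smooth $C^1_\loc$ bundle. Its vertical tangent spaces are given by the linearized equation. The data $\eta$, $\mathbf b$ and the values of $v$ at smooth points are fiberwise smooth $C^1_\loc$ functions on it. The invariant is computed with any compatible smoothing, and is unchanged by stabilizing or shrinking the chart \cite[Proposition 4.30, Lemmas 5.25 and 5.27]{AMS21}.

\begin{proposition}\label{prop:chart}
The invariant of this chart in degree $d$ is $\int_{M_d}e(\Ob_d)$.
\end{proposition}

\begin{proof}
As in \cite{Yan26}, pull back $\mathcal L$ and the metric data from $\P^1$. Since $H^1(C,f^*T\P^1)=0$, we may take $\lambda$ complex linear, with values in $N$, and constant along the fibers of $N$. Write $v=(f,\xi)$ with $\xi$ a section of $f^*N$. The equation becomes
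\[
\pb f=0,\qquad\pb\xi=-\lambda(\eta).
\]
The triples $(\phi,f,\mathbf b)$ with $f$ holomorphic form a complex manifold $B$, submersive over $\mathcal F$. The section $s_0$ is pulled back from $B$. It is transverse there, because $\phi$ and $\mathbf b$ vary freely for fixed $(C,f)$, and $[s_0^{-1}(0)/G]=M_d$.

The map $W\to\Ob_d$ induced by $\lambda$ is a surjection of bundles over $B$. It is smooth, since by Serre duality it is given by integrals supported away from the nodes. Let $K$ be its kernel. The second equation is solvable exactly when $\eta\in K$, and the solution is unique because $H^0(C,f^*N)=0$. So forgetting $\xi$ is a bijection $\mathcal T\to\Tot(K)$.

Fiber coordinates on $B\to\mathcal F$ are given by $\mathbf b$ and finitely many values of $f$. The bijection is therefore fiberwise smooth and $C^1_\loc$. Along $\eta=0$ its vertical derivative again forgets $\xi$, and so is invertible. By the inverse function theorem with parameters, $\Tot(K)$ is a compatible smoothing of $\mathcal T$ near the zero locus. The linearized operators are complex linear on that locus, so the stable complex structure is the evident one.

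Split $W\cong K\oplus\Ob_d$ over $B$. The section is then tautological in $K$, zero in $\Ob_d$, and $s_0$ in the remaining summand. Near its zero locus the chart is thus a stabilization of $(M_d,\Ob_d,0)$, whose invariant is $\int_{M_d}e(\Ob_d)$. With $\TT$-invariant choices, the same argument applies equivariantly.
\end{proof}

\end{document}
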